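\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rF}{\mathrm{F}}
\newcommand{\rz}{\mathrm{z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Ca}{\mathsf{C}}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\Hit}{\mathrm{Hit}}
\newcommand{\Low}{\mathrm{Low}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bet}{\boldsymbol{\eta}}
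\newcommand{\br}[1]{[\![#1]\!]}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Edgeworth-type expansion to all orders for the multi-point distribution of the KPZ fixed point after a large height, with general initial condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We condition the KPZ fixed point on $\rH(0,1)=L$ and study its joint distribution at finitely many later space-time points as $L\to\infty$. For the narrow wedge and a single later point, Nissim and Zhang found the limit and two correction terms. We prove an expansion to all orders, for any number of points and every deterministic initial condition below the critical parabolic growth. The corrections of order $L^{-1/2}$ and $L^{-1}$ are the same for all initial conditions. The correction of order $L^{-3/2}$ is not, and we compute it when the initial condition has a unique optimal starting point. For one later point, every term is a combination of derivatives of the GUE Tracy--Widom distribution with polynomial coefficients.
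\end{abstract}

\section{Introduction}

\subsection{Background on the KPZ fixed point and upper tail conditioning.}

The KPZ fixed point is the Markov process expected to describe the large scale fluctuations of growth models in the Kardar--Parisi--Zhang class. It was constructed by Matetski, Quastel and Remenik \cite{MQR}. By \cite{NQR}, the process started from $\fh$ can be realized as
\begin{equation}\label{var}
\rH(x,t)=\sup_{z\in\R}\{\fh(z)+\cL(z,0;x,t)\},
\end{equation}
where $\cL$ is the directed landscape \cite{DOV}. The narrow wedge gives $\rH(x,t)=\cL(0,0;x,t)$. Formulas for distributions at several times were obtained for this case in \cite{JR,Liu}, and for compactly supported initial conditions by Liao and Liu \cite{LL}.

Such formulas make it possible to condition on a large value $\rH(0,1)=L$. Before time $1$, Liu and Wang \cite{LW} found a limit built from two Brownian bridges. In a shrinking window around $(0,1)$, Liu and Zhang \cite{LZ} found the upper tail field of the narrow wedge, and conjectured that it does not depend on the initial condition. At the edge of the region affected by the conditioning, Liu, Liu and Ying \cite{LLY} obtained the half-Brownian KPZ fixed point. For related results see \cite{dNLD,GH,BT}.

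This paper concerns fixed points after time $1$. The closest result is due to Nissim and Zhang \cite{NZ}. They proved, for the narrow wedge, that
\begin{multline}\label{NZ}
\prob\big(\rH(x'+x,\tau'+\tau)-\rH(x',\tau')\le h\mid \rH(x',\tau')=L\big)\\
=\rF-\frac32\sqrt{\frac{\tau'}{L}}\,\partial_h\rF+\frac{\tau'}{L}\,\partial_h^2\rF+O(L^{-3/2}),
\end{multline}
where $\rF=\rF_{\rm GUE}(\tau^{-1/3}h+\tau^{-4/3}x^2)$. To our knowledge, nothing further has been proved in this regime about several points, other initial conditions or higher orders. We treat all three together.

In the classical Edgeworth expansion, each term is a differential operator applied to the Gaussian law, and the summands enter only through their cumulants. Our expansion separates in a similar way. The initial condition enters only through a family of numbers, which multiply universal functions.

\subsection{Main results.}

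Fix $m\ge1$ and distinct points $(x_i,\tau_i)\in\R\times(0,\infty)$, $1\le i\le m$, listed by increasing time and, at equal times, by increasing position. For $\bh=(h_1,\dots,h_m)$ let
\[
\rF=\prob\big(\cL(0,0;x_i,\tau_i)\le h_i,\ 1\le i\le m\big).
\]
We write $\partial_h,\partial_x,\partial_\tau$ for the derivatives with respect to a \emph{common} shift of all $h_i$, all $x_i$, or all $\tau_i$.

The initial condition $\fh:\R\to[-\infty,\infty)$ is deterministic, upper semicontinuous, not identically $-\infty$, and satisfies
\begin{equation}\label{growth}
\limsup_{|z|\to\infty}\frac{\fh(z)}{z^2}<\frac1{1+\tau_m}.
\end{equation}
The constant cannot be increased, since beyond it $\rH(x_m,1+\tau_m)=\infty$. Put
\[
\mu=\max_z\{\fh(z)-z^2\},
\]
and let $z_*$ be a maximizer. We study
\[
P_L=\prob\big(\rH(x_i,1+\tau_i)-\rH(0,1)\le h_i,\ 1\le i\le m\ \big|\ \rH(0,1)=L\big).
\]
This means any limit point, as $\epsilon\downarrow0$, of the probability conditioned on $|\rH(0,1)-L|<\epsilon$. All estimates below are for $L\to\infty$, uniformly for $\bh$ in compact sets.

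\begin{thm}\label{main}
Let $\rF_{jk}$, $j,k\ge0$, be the functions defined in \eqref{Fjk}. They do not depend on $\fh$ or $L$, and $\rF_{00}=\rF$.
\begin{enumerate}
\item[(a)] There are numbers $M_{jk}\sim L^{-(j+k)/2}$ and $M^*_{jk}\sim\frac12L^{-(j+k+1)/2}$, given in \eqref{Mjk} and depending only on $\fh$ and $L$, such that for every $N\ge1$
\begin{equation}\label{allorders}
P_L=\sum_{j+k<N}\big(M_{jk}\rF_{jk}+M_{jk}^*\,\partial_h\rF_{jk}\big)+O(L^{-N/2}).
\end{equation}
\item[(b)] For every $\fh$,
\begin{equation}\label{universal}
P_L=\rF-\frac{3}{2\sqrt L}\,\partial_h\rF+\frac1L\,\partial_h^2\rF+O(L^{-3/2}).
\end{equation}
\item[(c)] If $z_*$ is unique, the error term in \eqref{universal} equals
\begin{equation}\label{third}
L^{-3/2}\Big(-\tfrac13\partial_h^3+2\partial_\tau-2z_*\partial_x-\big(2z_*^2+\tfrac34\mu\big)\partial_h\Big)\rF+o(L^{-3/2}).
\end{equation}
\end{enumerate}
\end{thm}

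\begin{rmk}
To condition at $(x',\tau')$, apply the theorem to $\tau'^{-1/3}\rH(x'+\tau'^{2/3}x,\tau't)$, which is again a KPZ fixed point. Thus \eqref{NZ} is the case of (b) in which $m=1$ and $\fh$ is a narrow wedge. Part (b) also covers the flat initial condition. Part (c) shows that universality stops at order $L^{-3/2}$.
\end{rmk}

The next theorem describes the terms more explicitly.

\begin{thm}\label{structure}
\begin{enumerate}
\item[(a)] If $m=1$, each $\rF_{jk}$ is a finite linear combination of the derivatives $\partial_h^n\rF$ with coefficients in $\Q[h,x,\tau^{-1}]$.
\item[(b)] If $\fh$ is finite only at $z_*$, then for all $m$ and $N$
\[
P_L=\rF+\sum_{n=1}^{N-1}A_nL^{-n/2}+O(L^{-N/2}),
\]
where $A_n$ is a finite linear combination of the $\rF_{jk}$ and $\partial_h\rF_{jk}$ with coefficients polynomial in $z_*$ and $\mu$. For the narrow wedge at the origin, $m=1$ and $(x,\tau)=(0,1)$, we have $\rF=\rF_{\rm GUE}(h)$ and
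\begin{equation}\label{example}
P_L=\rF-\frac{3\rF'}{2L^{1/2}}+\frac{\rF''}{L}-\frac{\rF'''+2h\rF'}{3L^{3/2}}+\frac{8h\rF''+21\rF'}{8L^2}+O(L^{-5/2}).
\end{equation}
\end{enumerate}
\end{thm}

\begin{rmk}
It is remarked in \cite{NZ} that the third correction is not expressible through derivatives of $\rF$ alone. Theorem \ref{structure} shows that every correction is, once polynomial coefficients are allowed. Linear forms of this kind were observed, and conjectured to persist, in other expansions by Shinault and Tracy \cite{ST} and Bornemann \cite{Bor}.
\end{rmk}

The two-point tail estimate of \cite{NZ} extends in the same generality.

\begin{thm}\label{tail}
Under the assumptions of Theorem \ref{main},
\[
\prob\big(\rH(x_i,1+\tau_i)\le L+h_i,\ 1\le i\le m\mid \rH(0,1)>L\big)=\rF-\frac2{\sqrt L}\,\partial_h\rF+\frac2L\,\partial_h^2\rF+O(L^{-3/2}).
\]
\end{thm}

\begin{rmk}
Our starting point is the formula of \cite{LL}. The idea that the terms with one pair of variables at the conditioning time dominate is from \cite{NZ}, and residue decompositions like the one below appear in \cite{Liu,NZ,LLY}. Brownian hitting kernels were used for one-point upper tails in \cite{FV}. Log-concavity of Tracy--Widom laws and the Airy process was proved in \cite{BKM}. Here a log-concavity property is what takes us from tail estimates to exact conditioning when no formula is available. We do not address the conjecture of \cite{LZ}, which concerns a different scale.
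\end{rmk}

\section{Preliminaries}

Throughout, $L$ is large and
\[
R=\log L,\qquad \lambda=\sqrt{L-\mu}.
\]
Constants $C,c>0$ may change from line to line and do not depend on $L$. We write $O(L^{-\infty})$ for a quantity that is $O(L^{-N})$ for every $N$. Let $\rH^R$ be defined by \eqref{var} with the supremum restricted to $|z|\le R$. Set
\[
E=\{\rH(x_i,1+\tau_i)\le L+h_i,\ 1\le i\le m\},
\]
and let $E^R$ be the same event for $\rH^R$. We also allow $m=0$, in which case both events are the whole space.

\subsection{Explicit formula for the joint distribution.}

Let $\W$ be the infinite measure on paths $B:[-R,R]\to\R$ under which $B(0)$ has Lebesgue distribution and $W=B-B(0)$ is an independent two-sided Brownian motion of variance $2|y|$. It is Markov and invariant under $y\mapsto-y$. Let $\Hit$ be the event that $B(y)\le\fh(y)$ for some $|y|\le R$. For $\re a,\re b>0$ put
\begin{equation}\label{chi}
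\chi(a,b)=e^{-R(a^2+b^2)}\,\W\big[e^{aB(-R)+bB(R)};\Hit\big].
\end{equation}
This is the function $\chi_{\fh}(a,-b)$ of \cite[Definition 2.2]{LL} for the truncated initial condition. Indeed, the three terms there are the inclusion--exclusion formula for a hit in $[0,R]$ or in $[-R,0]$, after optional stopping of the exponential martingales. If $\fh$ is finite only at $z_*$, then
\begin{equation}\label{chiwedge}
\chi(a,b)=(a+b)^{-1}e^{z_*(a^2-b^2)+\fh(z_*)(a+b)}.
\end{equation}

Since $\fh(y)\le\mu+y^2$, we have $\Hit\subset\Low:=\{\min B\le2R^2\}$. On $\Low$ we have $B(0)\le2R^2+\|W\|_\infty$. Integrate over $B(0)$ and use the Cauchy--Schwarz inequality. For $\alpha,\beta\ge1$ and any event $\mathcal B$ determined by $W$, this gives
\begin{equation}\label{crude}
\W\big[e^{\alpha B(-R)+\beta B(R)};\Low\cap\mathcal B\big]\le\EE\big[e^{2(\alpha+\beta)(R^2+\|W\|_\infty)};\mathcal B\big]\le e^{CR^2(\alpha^2+\beta^2)}\prob(\mathcal B)^{1/2}.
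\end{equation}
In particular $\chi$ is analytic, and
\begin{equation}\label{chibound}
|\chi(a,b)|\le e^{CR^2(|a|^2+|b|^2)}\qquad(\re a,\re b\ge1).
\end{equation}

We use the left contours $-j+e^{\pm2\pi\ii/3}\R_{\ge0}$ and the right contours $j+e^{\pm\pi\ii/5}\R_{\ge0}$, for $1\le j\le2m+1$, all oriented upward. On each side we name them, in order of increasing $j$,
\[
\Gamma_m^{\out},\dots,\Gamma_1^{\out},\ \Gamma_0,\ \Gamma_1^{\inn},\dots,\Gamma_m^{\inn}.
\]
Variables $\xi$ run over left contours and variables $\eta$ over right contours. We write $\Ca(U;V)=\det[1/(u_i-v_j)]$, and $\sqcup$ for concatenation of vectors.

\begin{prop}[{Liao--Liu \cite[Theorem 1.2 and Section 2.2]{LL}}]\label{formula}
Let $(y_\ell,t_\ell)$, $0\le\ell\le m$, be distinct points with positive times, ordered as in Section 1.2. Then $\prob(\rH^R(y_\ell,t_\ell)\le\beta_\ell,\ 0\le\ell\le m)$ equals
\begin{equation}\label{series}
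\begin{split}
\sum_{n_0,\dots,n_m\ge0}&\frac1{(n_0!\cdots n_m!)^2}\prod_{\ell=1}^m\oint_0\frac{\dd\rz_\ell}{2\pi\ii}\,\frac{(1-\rz_\ell)^{n_{\ell-1}}(1-\rz_\ell^{-1})^{n_\ell}}{\rz_\ell(1-\rz_\ell)}\int\det\big[\chi(\eta_i^{(0)},-\xi_j^{(0)})\big]_{i,j=1}^{n_0}\\
&\times\prod_{\ell=0}^m\Big(\Ca\big(\bxi^{(\ell)}\sqcup\bet^{(\ell+1)};\bet^{(\ell)}\sqcup\bxi^{(\ell+1)}\big)\prod_{i=1}^{n_\ell}\frac{f_\ell(\xi_i^{(\ell)})}{f_\ell(\eta_i^{(\ell)})}\frac{\dd\xi_i^{(\ell)}}{2\pi\ii}\frac{\dd\eta_i^{(\ell)}}{2\pi\ii}\Big).
\end{split}
\end{equation}
The $\rz_\ell$ run over small circles around $0$. The vectors $\bxi^{(\ell)},\bet^{(\ell)}$ of level $\ell$ have length $n_\ell$, and level $m+1$ is empty. Variables of level $0$ are integrated over $\Gamma_0$, and those of level $\ell\ge1$ by $\frac1{1-\rz_\ell}\int_{\Gamma_\ell^{\inn}}-\frac{\rz_\ell}{1-\rz_\ell}\int_{\Gamma_\ell^{\out}}$. Finally, with $t_{-1}=y_{-1}=\beta_{-1}=0$,
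\[
f_\ell(\zeta)=\exp\Big(-\tfrac13(t_\ell-t_{\ell-1})\zeta^3+(y_\ell-y_{\ell-1})\zeta^2+(\beta_\ell-\beta_{\ell-1})\zeta\Big).
\]
\end{prop}

Apply this formula to the narrow wedge, where $\chi=1/(a+b)$, and to the $m$ triples $(x_i,\tau_i,h_i)$. Number the levels $1,\dots,m$ and use $\Gamma_1^{\out}$ for the first level. The result is a series for $\rF$. Write $\xi_i,\eta_i$, $1\le i\le n$, for its first-level variables. We let $\br\phi$ denote this series with a function $\phi$ of these variables inserted in the integrand.

By Hadamard's inequality, the determinants in the series have product at most $\prod_\ell(Cn_\ell)^{n_\ell}$. The first-level weights decay cubically because $\tau_1>0$, and the other weights are integrable. Hence
\begin{equation}\label{bracket}
|\phi|\le K\prod_{i=1}^nCe^{C(|\xi_i|+|\eta_i|)}\quad\Longrightarrow\quad|\br\phi|\le C'K.
\end{equation}
Let $p_k=\sum_i(\xi_i^k-\eta_i^k)$. A common shift of the points or the heights changes only the first-level weight. So, for $\phi$ independent of these parameters,
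\begin{equation}\label{pk}
\br{p_1\phi}=\partial_h\br\phi,\qquad\br{p_2\phi}=\partial_x\br\phi,\qquad\br{p_3\phi}=-3\partial_\tau\br\phi.
\end{equation}
Define polynomials $Q_{jk}\in\Q[p_1,p_2,\dots]$ and the functions $\rF_{jk}$ by
\begin{equation}\label{Fjk}
\exp\Big(-\sum_{k\ge1}\frac{p_k}k\big(a^{-k}-(-b)^{-k}\big)\Big)=\sum_{j,k\ge0}Q_{jk}\,a^{-j}b^{-k},\qquad\rF_{jk}=\br{Q_{jk}}.
\end{equation}

\subsection{Explicit formula for the tail distribution.}

Let $\Sigma$ be the upward contour formed by the segment $[1-\frac35\ii,1+\frac35\ii]$ and two rays leaving its endpoints in the directions $e^{\mp\pi\ii/5}$. On the segment, $\re(t^3/3-t)=-\frac23-|t-1|^2$. On the rays, $t=u+\ii v$ with $u\ge1$ and $|v|\ge\frac35u$, so $\re(t^3/3-t)\le-u-u^3/40$. Therefore
\begin{equation}\label{descent}
\re(t^3/3-t)\le-\tfrac23-c\big(|t-1|^2+|t-1|^3\big),\qquad t\in\Sigma.
\end{equation}
Let $\mathcal U$ be the region to the right of $\frac12\sqrt L\,\Sigma$. It lies in the sector $\frac1{20}\sqrt L+\{|\arg\zeta|\le\pi/5\}$. So it is at distance at least $c\sqrt L$ from the right contours and from the negatives of the left contours. For $a,b\in\mathcal U$ define
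\begin{equation}\label{Phi}
\Phi(a,b;\bh)=\Big[\!\!\Big[\prod_{i=1}^n\frac{(a-\xi_i)(b+\eta_i)}{(a-\eta_i)(b+\xi_i)}\Big]\!\!\Big],
\end{equation}
with $\Phi=1$ if $m=0$. The inserted factor is the one in the two-parameter deformation of the Airy kernel \cite{BP}.

\begin{lm}\label{expandPhi}
For fixed $N\ge1$ and $r\ge0$, uniformly in $a,b\in\mathcal U$,
\[
\partial_h^r\Phi=\sum_{j+k<N}\partial_h^r\rF_{jk}\,a^{-j}b^{-k}+O(L^{-N/2}).
\]
\end{lm}

\begin{proof}
Write
\[
\frac{a-\xi}{a-\eta}=1+\sum_{k=1}^{N-1}\frac{(\eta-\xi)\eta^{k-1}}{a^k}+\frac{(\eta-\xi)\eta^{N-1}}{a^{N-1}(a-\eta)},
\]
and count the last term as having degree $N$. A term of degree $k$ is at most $CL^{-k/2}(1+|\xi|+|\eta|)^N$. Expand $(b+\eta)/(b+\xi)$ in the same way and multiply out the $2n$ factors. The products of total degree below $N$ form the Taylor polynomial in $(1/a,1/b)$. Taking logarithms identifies it with $\sum_{j+k<N}Q_{jk}a^{-j}b^{-k}$. The other products sum to at most $L^{-N/2}\prod_iC(1+|\xi_i|+|\eta_i|)^{2N}$. Now use \eqref{bracket} and \eqref{pk}.
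\end{proof}

Call $\phi$ \emph{admissible with bound $K$} if it is analytic on $\mathcal U^2$ and $|\phi(a,b)|\le Ke^{(|a|+|b|)/\sqrt L}$ there. For such $\phi$ put
\begin{equation}\label{I}
\mathcal I[\phi]=\int_{\sqrt L\Sigma}\frac{\dd a}{2\pi\ii}\int_{\sqrt L\Sigma}\frac{\dd b}{2\pi\ii}\,\chi(a,b)\,e^{(a^3+b^3)/3-L(a+b)}\phi(a,b),\qquad Z=\mathcal I[1].
\end{equation}
For $|s-L|\le1/L$ let
\begin{equation}\label{Theta}
\Theta(s)=\mathcal I\Big[\frac{e^{(L-s)(a+b)}}{a+b}\,\Phi\big(a,b;\bh+(L-s)\mathbf 1\big)\Big].
\end{equation}

Now take $(y_0,t_0,\beta_0)=(0,1,s)$ and $(y_\ell,t_\ell,\beta_\ell)=(x_\ell,1+\tau_\ell,L+h_\ell)$ in \eqref{series}. Write each level-$1$ integral as
\[
\int_{\Gamma_1^{\out}}+\frac1{1-\rz_1}\Big(\int_{\Gamma_1^{\inn}}-\int_{\Gamma_1^{\out}}\Big).
\]
Between these contours the only poles are at level-$0$ variables. They come from the determinant
\[
D=\Ca\big(\bxi^{(0)}\sqcup\bet^{(1)};\bet^{(0)}\sqcup\bxi^{(1)}\big),
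\]
and each residue deletes one row and one column of $D$. So the resulting terms are indexed by a partial matching of $\bxi^{(0)}$ with $\bxi^{(1)}$ and a partial matching of $\bet^{(0)}$ with $\bet^{(1)}$. Matched variables coincide and lie on $\Gamma_0$. Unmatched level-$1$ variables lie on $\Gamma_1^{\out}$. If there are $k$ matched pairs in total, the $\rz_1$-integral is
\begin{equation}\label{binom}
\oint_0\frac{\dd\rz}{2\pi\ii}\,\frac{(1-\rz)^{n_0-k}(1-\rz^{-1})^{n_1}}{\rz(1-\rz)}=\binom{n_0+n_1-k-1}{n_1}.
\end{equation}
Let $\mathcal R(s)$ be the sum of all terms with $n_0\ge2$ and $k\le n_0-1$. When $m=0$, read $n_1=k=0$. Absolute convergence is proved in Section \ref{secerror}.

\begin{prop}\label{decomp}
We have $\prob(\rH^R(0,1)>s,\,E^R)=\Theta(s)-\mathcal R(s)$.
\end{prop}

\begin{proof}
Since $k\le2\min(n_0,n_1)$, the coefficient \eqref{binom} vanishes unless $k\le n_0-1$, or $n_0=n_1$ and every variable of both levels is matched.

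Consider the second case, with $n_0=n_1=n$. The coefficient is $(-1)^n$, and the part of $D$ that contributes is
\[
(-1)^n\,\Ca(\bxi^{(0)};\bxi^{(1)})\,\Ca(\bet^{(1)};\bet^{(0)}).
\]
Each entry of these two determinants integrates to $+1$ under $\frac1{2\pi\ii}(\int_{\Gamma_1^{\inn}}-\int_{\Gamma_1^{\out}})$. By antisymmetry the $n!^2$ matchings contribute equally, which cancels $1/n_1!^2$. What remains is \eqref{series} with the point $(0,1)$ omitted. These terms therefore sum to $\prob(E^R)$.

Next let $n_0=1$ and $k=0$, so that the coefficient is $1$. With $a=\eta^{(0)}_1$ and $b=-\xi^{(0)}_1$, Cauchy's formula gives
\[
D=-\frac1{a+b}\,\Ca(\bet^{(1)};\bxi^{(1)})\prod_{i=1}^{n_1}\frac{(a-\xi_i^{(1)})(b+\eta_i^{(1)})}{(a-\eta_i^{(1)})(b+\xi_i^{(1)})}.
\]
Move $a$ and $b$ to $\sqrt L\,\Sigma$. No pole is crossed, and the cubic decay dominates \eqref{chibound} at infinity. The factor $\Ca(\bet^{(1)};\bxi^{(1)})$ is the determinant of $\chi$ for the narrow wedge. Hence the sum over $n_1,\dots,n_m$ produces \eqref{Phi}, and these terms sum to $-\Theta(s)$.

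We have shown $\prob(\rH^R(0,1)\le s,E^R)=\prob(E^R)-\Theta(s)+\mathcal R(s)$, as required.
\end{proof}

\section{Proof of Theorem \ref{main}.}

\subsection*{Outline}

We first show that $\Theta(s)$ approximates $\prob(\rH(0,1)>s,E)$ with a relative error smaller than any power of $L$. This needs a bound on $\mathcal R$, a lower bound on $Z$, and the removal of the truncation. Log-concavity then lets us differentiate the approximation in $s$. The outcome is that $P_L$ is an average of an explicit function of $(a,b)$, which we expand by Lemma \ref{expandPhi}.

The following four lemmas hold for all $m\ge0$. The first is proved in Section \ref{secerror} and the others in the Appendix.

\begin{lm}\label{error}
For $|s-L|\le1/L$ we have $|\mathcal R(s)|\le e^{-\frac32L^{3/2}}$.
\end{lm}

\begin{lm}\label{averages}
Write $\av\phi=\mathcal I[\phi]/Z$, $a_0=\lambda-z_*$ and $b_0=\lambda+z_*$.
\begin{enumerate}
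\item[(i)] $e^{-\frac43L^{3/2}-C\sqrt L}\le Z\le e^{-L^{3/2}}$.
\item[(ii)] If $\phi$ is admissible with bound $K$, then $|\av\phi|\le CK$.
\item[(iii)] There is a bounded function $\delta_L\ge\lambda^{-1/4}$, tending to $0$ if $z_*$ is unique, with the following property. If $q$ is a fixed linear combination of the functions $a^{-j}b^{-k}(a+b)^{-l}$ with $j,k,l\ge0$ and $j+k+l=d$, then
\[
\av q=q(a_0,b_0)+O(\delta_L\lambda^{-d-1}).
\]
If $q(a,b)=q(b,a)$, the error is $O(\delta_L\lambda^{-d-2})$.
\end{enumerate}
\end{lm}

\begin{lm}\label{localize}
For $|s-L|\le1/L$,
\[
\prob(\rH(0,1)>s,E)=\prob(\rH^R(0,1)>s,E^R)+O(L^{-\infty}Z).
\]
\end{lm}

\begin{lm}\label{logconcave}
The function $s\mapsto\prob(\rH(0,1)\le s,E)$ is log-concave.
\end{lm}

\begin{prop}\label{conditional}
Let $G=\Phi+(a+b)^{-1}\partial_h\Phi$. Then $P_L=\av G+O(L^{-\infty})$.
\end{prop}

\begin{proof}
Put $\theta(s)=\prob(\rH(0,1)>s,E)$. Proposition \ref{decomp} and Lemmas \ref{error}, \ref{averages}(i) and \ref{localize} give
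\begin{equation}\label{theta}
\theta(s)=\Theta(s)+O(L^{-\infty}Z),\qquad|s-L|\le1/L.
\end{equation}
Differentiate \eqref{Theta} and apply Lemmas \ref{expandPhi} and \ref{averages}(ii). On the same interval we get
\[
|\Theta|\le CZ,\qquad|\Theta''|\le C\sqrt L\,Z,\qquad\Theta'(L)=-Z\av G.
\]
Since $\prob(E)\to1$, the function
\[
\Lambda(s)=-\prob(E)\log\big(1-\theta(s)/\prob(E)\big)
\]
is finite there. It is convex by Lemma \ref{logconcave}. Moreover $\Lambda=\theta+O(Z^2)=\Theta+O(L^{-\infty}Z)$.

Fix $N\ge2$, let $\delta=L^{-N}$, and take $0<\epsilon\le\delta$. By convexity, the difference quotient of $\Lambda$ over $[L-\epsilon,L+\epsilon]$ lies between those over $[L-2\delta,L-\delta]$ and $[L+\delta,L+2\delta]$. Each of these two equals $\Theta'(L)+O(L^{1/2-N}Z)$. By the mean value theorem for the logarithm, increments of $\theta$ are $1+O(Z)$ times those of $\Lambda$. Hence, uniformly in $\epsilon$,
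\[
\prob\big(|\rH(0,1)-L|<\epsilon,\ E\big)=2\epsilon Z\big(\av G+O(L^{1/2-N})\big).
\]
The case $m=0$ gives $\prob(|\rH(0,1)-L|<\epsilon)=2\epsilon Z(1+O(L^{1/2-N}))$.

On $\{|\rH(0,1)-L|<\epsilon\}$, the event in $P_L$ lies between the events $E$ with heights $\bh-\delta\mathbf 1$ and $\bh+\delta\mathbf 1$. These shifts change $\av G$ by $O(\delta)$, again by Lemmas \ref{expandPhi} and \ref{averages}(ii). Dividing the two estimates finishes the proof, because $N$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Define
\begin{equation}\label{Mjk}
M_{jk}=\av{a^{-j}b^{-k}},\qquad M^*_{jk}=\av{a^{-j}b^{-k}(a+b)^{-1}}.
\end{equation}
Their asymptotics follow from Lemma \ref{averages}(iii). Insert Lemma \ref{expandPhi} in Proposition \ref{conditional} and bound the remainder by Lemma \ref{averages}(ii). This proves (a).

For (b) and (c), take $N=4$ and group the terms by degree in $(a,b)$. The part of degree $-1$ is
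\[
\Big(\frac1{a+b}-\frac1a-\frac1b\Big)\partial_h\rF,
\]
which is symmetric. So by Lemma \ref{averages}(iii), every average may be replaced by its value at $(a_0,b_0)$, with total error $O(\delta_L\lambda^{-3})$. We have $a_0+b_0=2\lambda$ and, up to $O(\lambda^{-5})$,
\[
\frac1{a_0}+\frac1{b_0}=\frac2\lambda+\frac{2z_*^2}{\lambda^3},\qquad\frac1{a_0^2}-\frac1{b_0^2}=\frac{4z_*}{\lambda^3},\qquad\frac1{a_0^3}+\frac1{b_0^3}=\frac2{\lambda^3}.
\]
By \eqref{Fjk}, we must therefore apply $\br\cdot$ to the terms through order $\lambda^{-3}$ of
\begin{equation}\label{generating}
\Big(1+\frac{p_1}{2\lambda}\Big)\exp\Big(-\frac{2p_1}\lambda-\frac{2z_*^2p_1+2z_*p_2+\frac23p_3}{\lambda^3}\Big).
\end{equation}
Using \eqref{pk}, we obtain
\[
P_L=\rF-\frac{3\partial_h\rF}{2\lambda}+\frac{\partial_h^2\rF}{\lambda^2}+\frac1{\lambda^3}\Big(-\tfrac13\partial_h^3+2\partial_\tau-2z_*\partial_x-2z_*^2\partial_h\Big)\rF+O(\delta_L\lambda^{-3}).
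\]
Substituting $\lambda^{-1}=L^{-1/2}+\frac12\mu L^{-3/2}+O(L^{-5/2})$ gives (b) and (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
(a) We use loop equations, a standard tool for matrix integrals (compare \cite{ASvM}). For $m=1$,
\[
\br\phi=\sum_{n\ge0}\frac{(-1)^n}{n!^2}\int\Ca(\bxi;\bet)^2\,e^{-\frac\tau3p_3+xp_2+hp_1}\,\phi\,\prod_{i=1}^n\frac{\dd\xi_i}{2\pi\ii}\frac{\dd\eta_i}{2\pi\ii}.
\]
List the $2n$ variables as $w_\alpha$, with charge $e_\alpha=1$ for each $\xi$ and $e_\alpha=-1$ for each $\eta$. Then $p_j=\sum_\alpha e_\alpha w_\alpha^j$, $p_0=0$, and $\Ca^2=\prod_{\alpha<\beta}(w_\alpha-w_\beta)^{2e_\alpha e_\beta}$.

Let $k\ge-1$ and let $P$ be a monomial in $p_1,p_2,\dots$. Multiply the integrand of $\br P$ by $w_\alpha^{k+1}$, differentiate in $w_\alpha$, and sum over $\alpha$. The result integrates to zero. The derivatives falling on $w_\alpha^{k+1}$ and on $\Ca^2$ produce the factor
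\[
(k+1)\sum_\alpha w_\alpha^k+\sum_{\alpha\ne\beta}e_\alpha e_\beta\frac{w_\alpha^{k+1}-w_\beta^{k+1}}{w_\alpha-w_\beta}=\sum_{i=0}^kp_ip_{k-i}.
\]
Consequently
\begin{equation}\label{loop}
\tau\br{p_{k+3}P}=\Big[\!\!\Big[\Big(2xp_{k+2}+hp_{k+1}+\sum_{i=0}^kp_ip_{k-i}\Big)P+\sum_{j\ge1}jp_{j+k}\frac{\partial P}{\partial p_j}\Big]\!\!\Big].
\end{equation}
Give $p_j$ weight $j$. Every monomial on the right has smaller weight than $p_{k+3}P$. A monomial that is not a power of $p_1$ has the form $p_{k+3}P$ with $k\ge-1$, and $\br{p_1^n}=\partial_h^n\rF$. Induction on the weight proves (a).

(b) Use \eqref{chiwedge}, substitute $a=\lambda t_1-z_*$ and $b=\lambda t_2+z_*$, and deform both contours to $\Sigma$. Up to a constant factor, the weight in \eqref{I} becomes
\[
(t_1+t_2)^{-1}\exp\big(\lambda^3(t_1^3/3-t_1+t_2^3/3-t_2)\big).
\]
By \eqref{descent}, Laplace's method at $t_1=t_2=1$ expands \eqref{Mjk} to all orders in $\lambda^{-1}$, with coefficients polynomial in $z_*$. Re-expanding in $L^{-1/2}$ gives the first claim.

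Let $z_*=\mu=0$. For $q$ as in Lemma \ref{averages}(iii), the first two terms of Laplace's method are
\[
\av q=\Big(q+\frac{q_a+q_b}{2\lambda^2}-\frac{q_{aa}+q_{bb}}{4\lambda}\Big)(\lambda,\lambda)+O(\lambda^{-d-6}).
\]
So the coefficient of $\lambda^{-4}$ is $-1$ in $\av{a^{-1}}$ and $\av{b^{-1}}$, and $-\frac38$ in $\av{(a+b)^{-1}}$. The term $p_4$ cancels in \eqref{Fjk} when $a=b$, and the coefficient of $\lambda^{-4}$ in \eqref{generating} is $p_1p_3$. Hence $A_4=\br{p_1p_3}+\frac{13}8\partial_h\rF$. For $m=1$ and $(x,\tau)=(0,1)$, equation \eqref{loop} gives $\br{p_3}=h\rF'$, so $\br{p_1p_3}=h\rF''+\rF'$. This yields \eqref{example}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tail}]
By \eqref{theta} at $s=L$, the probability equals
\[
\av{\Phi/(a+b)}\big/\av{1/(a+b)}+O(L^{-\infty}).
\]
Lemmas \ref{expandPhi} and \ref{averages} give $\av{1/(a+b)}=\frac1{2\lambda}+O(\lambda^{-3})$ and
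\[
\av{(\Phi-\rF)/(a+b)}=-\lambda^{-2}\partial_h\rF+\lambda^{-3}\partial_h^2\rF+O(\lambda^{-4}).
\]
Here we used that the leading term $-\partial_h\rF/(ab)$ is symmetric. Dividing gives the result.
\end{proof}

\section{Proof of Lemma \ref{error}}\label{secerror}

In each term of $\mathcal R(s)$, move every unmatched $\eta^{(0)}_i$ and $-\xi^{(0)}_i$ to $\sqrt L\,\Sigma$. No pole is crossed: the unmatched level-$1$ variables lie on $\Gamma_1^{\out}$, and the matched ones no longer appear in the minor of $D$. The matched variables stay on $\Gamma_0$.

\subsection{Estimates on the exponential factors.}

We attach to each level-$0$ variable its share of the bound \eqref{chibound}. With $a=\eta_i^{(0)}$ or $a=-\xi_i^{(0)}$, its weight is then $e^{CR^2|a|^2}|e^{a^3/3-sa}|$. By \eqref{descent},
\begin{equation}\label{far}
\int_{\sqrt L\Sigma}e^{CR^2|a|^2}\big|e^{a^3/3-sa}\big|\,|\dd a|\le e^{-\frac23L^{3/2}+C'R^2L}.
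\end{equation}
On $\Gamma_0$ we have $\re a^3\le C-c|a|^3$ and $\re a\ge c|a|$. Since $R^4=o(L)$, the weight there is at most $Ce^{-c|a|^3}$. The weights of levels $\ell\ge1$ are bounded and integrable on the contours where they occur, uniformly in $L$.

The number of unmatched level-$0$ variables is $2n_0-k\ge n_0+1\ge3$. So the weights of any one term integrate to at most
\[
C^{n_0+\dots+n_m}e^{-2L^{3/2}+CR^2L}.
\]

\subsection{Estimates on determinants.}

Let $n=n_0+n_1$. All denominators in the remaining Cauchy determinants are bounded away from zero. By Hadamard's inequality, the normalized determinant of $\chi$ is at most $n_0^{n_0/2}$, and the minor of $D$ is at most $C^nn^{(n-k)/2}$. Using $(u+v)^{u+v}\le2^{u+v}u^uv^v$, the other determinants have product at most
\[
C^{n_1+\dots+n_m}\,n_1^{n_1/2}\prod_{\ell\ge2}n_\ell^{n_\ell}.
\]

\subsection{Estimates on iterated residues.}

The number of matchings with $k$ pairs is
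\[
\sum_{k'+k''=k}\binom{n_0}{k'}\binom{n_1}{k'}k'!\,\binom{n_0}{k''}\binom{n_1}{k''}k''!\le C^nn^k.
\]
The coefficient \eqref{binom} is at most $2^n$, and the other $\rz$-integrals contribute at most $C^{n_1+\dots+n_m}$. Also $n^kn^{(n-k)/2}\le n^n\le2^nn_0^{n_0}n_1^{n_1}$. Summing over $k$ and over the indices,
\[
|\mathcal R(s)|\le e^{-2L^{3/2}+CR^2L}\Big(\sum_{j\ge0}\frac{C^jj^{3j/2}}{j!^2}\Big)^{m+1}.
\]
The series converges by Stirling's formula, and the lemma follows. \qed

\begin{thebibliography}{99}
\small
\bibitem{ASvM} M. Adler, T. Shiota and P. van Moerbeke, Random matrices, vertex operators and the Virasoro algebra, Phys. Lett. A 208 (1995).
\bibitem{BT} J. Baik and T. Tripathi, One-point fluctuations for exponential last passage percolation under upper-tail conditioning, arXiv:2608.20552.
\bibitem{BKM} J. Baslingker, M. Krishnapur and M. Madiman, Log-concavity in one-dimensional Coulomb gases and related ensembles, arXiv:2412.15116.
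\bibitem{Bor} F. Bornemann, Asymptotic expansions relating to the distribution of the length of longest increasing subsequences, arXiv:2301.02022.
\bibitem{BP} A. Borodin and S. P\'ech\'e, Airy kernel with two sets of parameters in directed percolation and random matrix theory, J. Stat. Phys. 132 (2008).
\bibitem{DOV} D. Dauvergne, J. Ortmann and B. Vir\'ag, The directed landscape, Acta Math. 229 (2022).
\bibitem{dNLD} J. de Nardis and P. Le Doussal, Tail of the two-time height distribution for KPZ growth in one dimension, J. Stat. Mech. (2017).
\bibitem{FS} P. L. Ferrari and H. Spohn, Constrained Brownian motion: fluctuations away from circular and parabolic barriers, Ann. Probab. 33 (2005).
\bibitem{FV} P. L. Ferrari and B. Vet\H{o}, Upper tail decay of KPZ models with Brownian initial conditions, arXiv:2007.13496.
\bibitem{GH} S. Ganguly and M. Hegde, Sharp upper tail estimates and limit shapes for the KPZ equation via the tangent method, arXiv preprint (2022).
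\bibitem{JR} K. Johansson and M. Rahman, Multitime distribution in discrete polynuclear growth, Comm. Pure Appl. Math. 74 (2021).
\bibitem{LL} Y. Liao and Z. Liu, Multipoint distributions of the KPZ fixed point with compactly supported initial conditions, arXiv:2509.03246.
\bibitem{LLY} Y. Liu, Z. Liu and H. Ying, Edge behavior of the KPZ fixed point under upper-tail conditioning, arXiv:2611.22770.
\bibitem{Liu} Z. Liu, Multipoint distribution of TASEP, Ann. Probab. 50 (2022).
\bibitem{LW} Z. Liu and Y. Wang, A conditional scaling limit of the KPZ fixed point with height tending to infinity at one location, arXiv:2208.12215.
\bibitem{LZ} Z. Liu and R. Zhang, An upper tail field of the KPZ fixed point, arXiv:2501.00932.
\bibitem{MQR} K. Matetski, J. Quastel and D. Remenik, The KPZ fixed point, Acta Math. 227 (2021).
\bibitem{NQR} M. Nica, J. Quastel and D. Remenik, One-sided reflected Brownian motions and the KPZ fixed point, Forum Math. Sigma 8 (2020).
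\bibitem{NZ} R. Nissim and R. Zhang, Edgeworth-type expansion for the one-point distribution of the KPZ fixed point with a large height at a prior location, arXiv (first version 2022).
\bibitem{Pre} A. Pr\'ekopa, On logarithmic concave measures and functions, Acta Sci. Math. (Szeged) 34 (1973).
\bibitem{ST} G. Shinault and C. A. Tracy, Asymptotics for the covariance of the Airy$_2$ process, J. Stat. Phys. 143 (2011).
\end{thebibliography}

\section{Appendix}

\subsection{Proof of Lemma \ref{averages}}

We compare the complex average $\av\cdot$ with a probability measure on paths. Define
\begin{align*}
\psi_k(y,w)&=\int_{\sqrt L\Sigma}e^{b^3/3-yb^2-(L-w)b}\,b^{-k}\frac{\dd b}{2\pi\ii},\qquad\psi=\psi_0,\\
J_\phi(u,v)&=\int_{\sqrt L\Sigma}\int_{\sqrt L\Sigma}e^{a^3/3-Ra^2-(L-u)a}\,e^{b^3/3-Rb^2-(L-v)b}\,\phi(a,b)\frac{\dd a\,\dd b}{(2\pi\ii)^2}.
\end{align*}
By \eqref{crude} and Fubini's theorem, $\mathcal I[\phi]=\W[J_\phi(B(-R),B(R));\Hit]$. The upper bound in (i) follows from \eqref{chibound} and \eqref{far}.

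\medskip\noindent\textbf{Step 1: discarding irregular paths.}
Let $\mathcal G$ be the event that $\|B\|_\infty\le L^{3/4}$ and that $|B(y)-B(y')|\le1/L$ whenever $|y-y'|\le L^{-4}$. On $\Low\setminus\mathcal G$, one of three things happens: $\|W\|_\infty>L^{3/4}/4$, or $W$ violates the oscillation bound, or $B(0)<-L^{3/4}/2$.

The first two events have probability at most $e^{-L^{4/3}}$, and we apply \eqref{crude} to them. For the third we integrate over $B(0)$ directly. For $\alpha,\beta\ge\sqrt L$ we find
\[
\W\big[e^{\alpha B(-R)+\beta B(R)};\Low\setminus\mathcal G\big]\le e^{-L^{5/4}+CR^2(\alpha^2+\beta^2)}.
\]
Together with \eqref{far}, this shows that for $\phi$ admissible with bound $K$,
\begin{equation}\label{bad}
\W\big[|J_\phi(B(-R),B(R))|;\Low\setminus\mathcal G\big]\le K\varepsilon_L,\qquad\varepsilon_L:=e^{-\frac43L^{3/2}-\frac12L^{5/4}}.
\end{equation}

\medskip\noindent\textbf{Step 2: steepest descent.}
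Let $|y|\le R$ and $|w|\le L^{3/4}$. The exponent in $\psi(y,w)$ has the critical point
\[
r=r(y,w)=y+\sqrt{L-w+y^2}=\sqrt L\,(1+o(1)).
\]
Deform the contour to $r\Sigma$ and put $b=rt$. The exponent, minus its value at $t=1$, is
\[
r^3\big((t-1)^3/3+(1-y/r)(t-1)^2\big).
\]
By \eqref{descent}, its real part is at most $-cr^3(|t-1|^2+|t-1|^3)$. Let $\nu$ be the corresponding complex measure on $\Sigma$, normalized to have mass one. Laplace's method gives, uniformly in $y$ and $w$, that $\psi(y,w)>0$ and
\[
\int e^{C|t|}|\dd\nu|=O(1),\qquad\Big|\int(t-1)\,\dd\nu\Big|+\int|t-1|^2e^{C|t|}|\dd\nu|=O(L^{-3/2}).
\]
Expand $\phi$ to first order in the variables $t$, bounding its derivatives near the critical point by Cauchy's estimates. For $|u|,|v|\le L^{3/4}$ we obtain
\begin{equation}\label{saddle}
\begin{split}
J_\phi(u,v)&=\psi(R,u)\psi(R,v)\big(\phi(r(R,u),r(R,v))+O(KL^{-3/2})\big),\\
\psi_k(y,w)&=\psi(y,w)\,r(y,w)^{-k}\big(1+O(L^{-3/2})\big).
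\end{split}
\end{equation}

\medskip\noindent\textbf{Step 3: the path measure.}
Let $\mathbf Q$ be the signed measure with density $\psi(R,B(-R))\psi(R,B(R))$ with respect to $\W$. It is positive on $\mathcal G$, and $Z=\mathbf Q(\Hit)$. Put $X(y)=L-B(y)+y^2$. Under $\mathbf Q$, the process $X$ is a signed version of the Ferrari--Spohn diffusion \cite{FS}. We need only its one- and two-point densities.

Let $g_s$ be the Gaussian density of variance $2s$. From the definition of $\psi_k$,
\begin{equation}\label{heat}
\begin{split}
\int g_s(w-v)\psi_k(y+s,v)\,\dd v&=\psi_k(y,w),\\
\psi(y,w)&=e^{-2y^3/3-(L-w)y}\Ai(L-w+y^2).
\end{split}
\end{equation}
So $B(y)$ has density $\psi(-y,w)\psi(y,w)$, which means that $X(y)$ has density $\Ai^2$. For $s=y'-y>0$, the pair $(B(y),B(y'))$ has density $\psi(-y,w)g_s(w-w')\psi(y',w')$. In the variables $(X(y),X(y'))=(u,u')$, this is
\[
\Ai(u)\Ai(u')\,g_s(u-u')\,e^{-s(u+u')/2+s^3/12}.
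\]
Let $\mathcal A(\rho)=\int_\rho^\infty\Ai^2$. For $\rho\ge\lambda^2-1$ we have $\{X(y)\ge\rho\}\subset\Low$. The densities above and the Cauchy--Schwarz inequality give
\begin{equation}\label{twopoint}
\mathbf Q(X(y)\ge\rho)=\mathcal A(\rho),\qquad\mathbf Q\big(X(y)\ge\rho,\ X(y')\ge\rho\big)\le e^{-s\rho/2}\mathcal A(\rho).
\end{equation}
By \eqref{bad}, intersecting these events with $\mathcal G$ changes their mass by at most $\varepsilon_L$.

The event $\Hit$ contains $\{X(z_*)\ge\lambda^2\}$. Hence $Z\ge\mathcal A(\lambda^2)-2\varepsilon_L$. Since $\mathcal A(\rho)\sim(8\pi\rho)^{-1}e^{-\frac43\rho^{3/2}}$, this proves (i). It also shows that $Z\ge\mathcal A(\lambda^2)/2$ and $\varepsilon_L=O(L^{-\infty}Z)$.

Let $\mathbf P$ be the restriction of $\mathbf Q$ to $\Hit\cap\mathcal G$, normalized to be a probability measure, and let $\mathbf E$ be its expectation. Put $\mathsf a=r(R,B(-R))$ and $\mathsf b=r(R,B(R))$. Both are $\sqrt L(1+o(1))$ on $\mathcal G$. By \eqref{bad} and \eqref{saddle},
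\begin{equation}\label{positive}
\av\phi=\mathbf E\,\phi(\mathsf a,\mathsf b)+O(KL^{-3/2}).
\end{equation}
This proves (ii).

\medskip\noindent\textbf{Step 4: location of the hits.}
Let $Y\le Y'$ be the first and last $y\in[-R,R]$ with $B(y)\le\fh(y)$. At every such $y$,
\[
X(y)\ge L+y^2-\fh(y)\ge\lambda^2.
\]
On $\mathcal G$, the process $X$ is within $2/L$ of its value at the nearest point of a grid of mesh $L^{-4}$. The asymptotics of $\mathcal A$ give
\[
\mathcal A(\lambda^2-2/L)\le C\mathcal A(\lambda^2),\qquad\mathcal A(\lambda^2+\lambda^{-1/2}-2/L)\le Ce^{-\sqrt\lambda}\mathcal A(\lambda^2).
\]
Apply \eqref{twopoint} and a union bound over grid points, and over pairs of grid points at distance at least $\lambda^{-3/2}/2$. It follows that, with $\mathbf P$-probability $1-O(L^{-\infty})$,
\begin{equation}\label{hits}
Y'-Y\le\lambda^{-3/2},\qquad X(Y),X(Y')\in[\lambda^2,\lambda^2+\lambda^{-1/2}].
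\end{equation}
On this event $\fh(Y)-Y^2\ge\mu-\lambda^{-1/2}$. Hence $|Y-z_*|\le\delta_L$, where
\[
\delta_L=\lambda^{-1/4}+\sup\big\{|z-z_*|:\fh(z)-z^2\ge\mu-\lambda^{-1/2}\big\}.
\]
This quantity is bounded by \eqref{growth}. By upper semicontinuity it tends to $0$ if $z_*$ is unique. On the same event,
\begin{equation}\label{slopes}
r(Y,B(Y))=\lambda+Y+O(\lambda^{-3/2}),\qquad r(-Y',B(Y'))=\lambda-Y+O(\lambda^{-3/2}).
\end{equation}

\medskip\noindent\textbf{Step 5: moments.}
The event $\mathcal E=\Hit\cap\{|B(Y)|\le L^{3/4}\}$ contains $\Hit\cap\mathcal G$ and is determined by the path up to $Y$. Use \eqref{heat} and the strong Markov property at $Y$, once for $\psi_k$ and once for $\psi$. This gives
\[
\W\big[\psi(R,B(-R))\,\psi_k(R,B(R));\mathcal E\big]=\mathbf Q\big[(\psi_k/\psi)(Y,B(Y));\mathcal E\big].
\]
By \eqref{bad}, the left side is $Z(\av{b^{-k}}+O(L^{-\infty}))$. The right side is evaluated by \eqref{bad}, \eqref{saddle} and \eqref{slopes}. The reversed path treats $\av{a^{-k}}$ in the same way. With \eqref{positive} we conclude that
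\[
\mathbf E\,\mathsf b^{-k}=\mathbf E(\lambda+Y)^{-k}+O(\lambda^{-k-5/2}),\qquad\mathbf E\,\mathsf a^{-k}=\mathbf E(\lambda-Y)^{-k}+O(\lambda^{-k-5/2}).
\]
Put $\Delta_1=\mathsf a^{-1}-a_0^{-1}$ and $\Delta_2=\mathsf b^{-1}-b_0^{-1}$. Use $k=1,2$, the bound $|Y-z_*|\le\delta_L$, and the identity $(\lambda-Y)^{-1}+(\lambda+Y)^{-1}=2\lambda/(\lambda^2-Y^2)$. We get
\begin{equation}\label{moments}
\mathbf E(\Delta_1^2+\Delta_2^2)=O(\delta_L^2\lambda^{-4}),\qquad\mathbf E(\Delta_1+\Delta_2)=O(\delta_L\lambda^{-3}).
\end{equation}

Finally, regard $q$ as a function of $(1/a,1/b)$. It is smooth on the positive quadrant and homogeneous of degree $d$. Where both arguments are of order $1/\lambda$, its gradient is $O(\lambda^{1-d})$ and its Hessian is $O(\lambda^{2-d})$. So \eqref{positive} and \eqref{moments} give the first claim of (iii).

If $q$ is symmetric, its two partial derivatives at $(1/a_0,1/b_0)$ differ by $O(\lambda^{-d})$. Taylor's formula then gives
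\[
\big|\mathbf E\,q(\mathsf a,\mathsf b)-q(a_0,b_0)\big|\le C\lambda^{1-d}|\mathbf E(\Delta_1+\Delta_2)|+C\lambda^{-d}\,\mathbf E|\Delta_1|+C\lambda^{2-d}\,\mathbf E(\Delta_1^2+\Delta_2^2).
\]
The right side is $O(\delta_L\lambda^{-d-2})$, which proves the second claim. \qed

\subsection{Proof of Lemma \ref{localize}}

We use the following facts from \cite[Section 10]{DOV}. The landscape has independent increments in time, satisfies the metric composition law, and is invariant under $1:2:3$ scaling. The field $\mathcal S(z,y)=\cL(z,0;y,1)+(z-y)^2$ is stationary on $\R^2$, with GUE Tracy--Widom marginals. Its H\"older-$\frac13$ constant on a unit square exceeds $r$ with probability at most $Ce^{-cr^{3/2}}$ \cite[Proposition 10.5]{DOV}.

Use a grid of mesh $r^{-6}$, the threshold $r^2$ for the H\"older constant, and the bound $1-\rF_{\rm GUE}(r)\le Ce^{-\frac43r^{3/2}}$. This gives
\begin{equation}\label{square}
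\prob\Big(\max_{[0,1]^2}\mathcal S>r\Big)\le e^{-\frac43r^{3/2}+C\sqrt r},\qquad r\ge1.
\end{equation}

By \eqref{growth} we can choose $0<\gamma<1/\tau_m$ with $\gamma/(1+\gamma)>\limsup\fh(z)/z^2$. Since $\min_y\{(y-z)^2+\gamma y^2\}=\gamma z^2/(1+\gamma)$, there is $\kappa>0$ such that
\[
\fh(z)-(y-z)^2-\gamma y^2\le C-3\kappa(y^2+z^2).
\]
Let $\widetilde\rH$ be defined by \eqref{var} with the supremum over $|z|>R$, so that $\rH=\max(\rH^R,\widetilde\rH)$. Set
\begin{align*}
\Omega_1&=\Big\{\sup_y\big(\widetilde\rH(y,1)-\gamma y^2\big)>L-\kappa R^2\Big\},\\
\Omega_2&=\Big\{\sup_y\big(\cL(y,1;x_i,1+\tau_i)+\gamma y^2\big)>\kappa R^2+h_i\text{ for some }i\Big\}.
\end{align*}
On $\Omega_1$ there is a point $(z,y)$ with $|z|>R$ and $\mathcal S(z,y)>L+\kappa(y^2+z^2)$. Summing \eqref{square} over unit squares and using Lemma \ref{averages}(i),
\[
\prob(\Omega_1)\le e^{-\frac43L^{3/2}-cR^2\sqrt L}=O(L^{-\infty}Z).
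\]
Since $\gamma<1/\tau_i$, the same summation, after scaling, gives $\prob(\Omega_2)\le e^{-cR^3}=O(L^{-\infty})$.

Off $\Omega_1$ we have $\widetilde\rH(0,1)<s$. Off $\Omega_1\cup\Omega_2$, the composition law also gives $\widetilde\rH(x_i,1+\tau_i)\le L+h_i$ for all $i$. So the two events in the lemma differ only on
\[
\Omega_1\cup\big(\Omega_2\cap\{\rH^R(0,1)>s\}\big).
\]
The event $\Omega_2$ is independent of $\rH^R(0,1)$. Moreover $\prob(\rH^R(0,1)>s)\le CZ$, by Proposition \ref{decomp} with $m=0$ and Lemmas \ref{error} and \ref{averages}. The lemma follows. \qed

\subsection{Proof of Lemma \ref{logconcave}}

Let $V_1,\dots,V_n$ be convex functions of a standard Gaussian vector $g$. The set of $(g,r)$ with $V_i(g)\le r_i$ for all $i$ is convex. By Pr\'ekopa's theorem \cite{Pre}, marginals of log-concave functions are log-concave. Hence $r\mapsto\prob(V_i\le r_i,\ 1\le i\le n)$ is log-concave on $\R^n$.

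A Brownian last passage value with jump times restricted to a finite set is a maximum of linear functions of finitely many Gaussian variables. So any finite family of such values has a log-concave joint distribution function. This property is preserved by pointwise limits and by increasing affine changes of each coordinate. Refining the finite set, it passes to Brownian last passage percolation. That model converges in distribution to $\cL$ after affine rescaling \cite[Theorem 1.5]{DOV}, and $\cL$ has continuous marginals. Therefore every finite family of values of $\cL$ has a log-concave joint distribution function.

Choose points $z_1,z_2,\dots$ such that the pairs $(z_j,\fh(z_j))$ are dense in the graph of $\fh$ over $\{\fh>-\infty\}$. By continuity of $\cL$, the supremum in \eqref{var} may be taken over the $z_j$. Thus $\prob(\rH(0,1)\le s,E)$ is the decreasing limit, as $n\to\infty$, of
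\[
\prob\big(\cL(z_j,0;0,1)\le s-\fh(z_j),\ \ \cL(z_j,0;x_i,1+\tau_i)\le L+h_i-\fh(z_j),\ \ j\le n,\ i\le m\big).
\]
Each of these functions is log-concave in $s$, and so is their limit. \qed

\end{document}
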